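\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of rigidity of BSDH varieties]{A short proof of the rigidity theorem for Bott-Samelson-Demazure-Hansen varieties of $PSp(2n,\mathbb C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=PSp(2n,\mathbb C)$ with $n\geq 3$, and let $Z(w_0,\underline i)$ be the Bott-Samelson-Demazure-Hansen variety attached to a reduced expression $\underline i$ of the longest element of the Weyl group. For the expressions that come from a power of a Coxeter element, Chary and Kannan determined when the tangent bundle of $Z(w_0,\underline i)$ has no higher cohomology.

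We give a short proof of their theorem. It rests on a formula, valid for every simple group and every reduced expression of $w_0$, which writes the higher cohomology of the tangent bundle as a direct sum of cohomology groups of line bundles. When $H^1$ does not vanish, the proof shows that it has dimension one or two (see Theorem \ref{main}).
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex simple adjoint group of rank $n$, with maximal torus $T$, Weyl group $W$, simple roots $\alpha_1,\ldots,\alpha_n$ and simple reflections $s_1,\ldots,s_n$. We take for $B\supset T$ the Borel subgroup whose roots are negative. The longest element of $W$ is written $w_0$, and its length $N$. Each reduced expression $\underline i$ of an element $w\in W$ gives a desingularization $Z(w,\underline i)$ of the Schubert variety $\overline{BwB/B}$, called a Bott-Samelson-Demazure-Hansen (BSDH) variety.

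Bott showed in \cite{Bott} that the tangent bundle of $G/B$ has no higher cohomology. For the tangent bundle of $Z(w,\underline i)$, Chary, Kannan and Parameswaran showed in \cite{CKP} that $H^j=0$ for $j\geq 2$, and that $H^1=0$ as well if $G$ is simply laced. For the other groups $H^1$ depends on $\underline i$, and one would like to know when it is zero.

Chary and Kannan settled this in \cite{CK} for the following expressions of $w_0$ in type $C_n$. Put $[a,b]=s_as_{a+1}\cdots s_b$. Every Coxeter element, that is, every product of the $n$ simple reflections in some order, can be written as
\begin{equation}\label{cox}
c=[a_1,n][a_2,a_1-1]\cdots[a_k,a_{k-1}-1],\qquad n\geq a_1>\cdots>a_k=1.
\end{equation}
Writing $n$ reduced expressions of $c$ one after another gives a reduced expression of $w_0$.

\begin{theorem*}[{\cite[Theorem 8.1]{CK}}]
Suppose that $G=PSp(2n,\mathbb C)$ with $n\geq 3$. Let $\underline i^1,\ldots,\underline i^n$ be any reduced expressions of the Coxeter element \eqref{cox}, let $\underline i=(\underline i^1,\ldots,\underline i^n)$, and let $Z=Z(w_0,\underline i)$. The groups $H^j(Z,T_Z)$, $j\geq 1$, all vanish if and only if $n-1\notin\{a_1,\ldots,a_k\}$.
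\end{theorem*}

The purpose of this paper is to give a short proof of this theorem. A point of $Z$ is a chain $(x_0,\ldots,x_N)$ of points of $G/B$ in which $x_0$ is fixed. The proof in \cite{CK} filters $T_Z$ by the relative tangent bundles $x_r^*\mathcal L(\alpha_{i_r})$. These line bundles can have nonzero $H^1$ even when $Z$ is rigid. One therefore has to find their $H^0$ and $H^1$ weight by weight, and then show that the connecting maps are onto, using results of \cite{CKP} and \cite{Ka}. Kannan and Saha followed the same plan for types $B_n$ and $F_4$ in \cite{KS1} and \cite{KS2}. We know of no other proof.

Our observation is that the higher cohomology does not change if the infinitesimal motions of the chain that fix $x_0$ are replaced by those that fix $x_N$. The new bundle is filtered by the line bundles $x_{r-1}^*\mathcal L(\alpha_{i_r})$, and there is no cancellation between them. Hence
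\[
H^j(Z,T_Z)\simeq\bigoplus_{r=1}^N H^j\bigl(Z,x_{r-1}^*\mathcal L(\alpha_{i_r})\bigr)\qquad (j\geq 1).
\]
In the situation of the theorem at most one summand is nonzero, and it can be read off from the Cartan matrix. No result of \cite{CK}, \cite{CKP} or \cite{Ka} is used.

The tools are classical. The rules for descending a tower of $\mathbb P^1$-bundles go back to Demazure \cite{Dem76}, and are also used in \cite{CK} and \cite{OS}. The variety of chains with both ends free is the $G$-BSDH variety of \cite[Section 2.2]{BK}, whose tangent bundle is studied in \cite{NPS}. In Step 3 of the proof of Proposition \ref{formula} we compare with the normal bundles of the boundary divisors, as Bien and Brion \cite{BB} did for regular varieties.

The paper is arranged as follows. Section 2 fixes notation and recalls three standard facts. Section 3 proves the formula above for arbitrary $G$. Section 4 records what we need about reduced expressions in type $C_n$, and Section 5 deduces the theorem.

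\section{Preliminaries}

Let $\mathfrak g$ and $\mathfrak b$ be the Lie algebras of $G$ and $B$, and write $\langle\lambda,\alpha\rangle=2(\lambda,\alpha)/(\alpha,\alpha)$. A finite dimensional $B$-module $V$ defines a vector bundle $\mathcal L(V)=G\times^BV$ on $G/B$. When $V$ is the one dimensional module $\mathbb C_\lambda$, we write $\lambda$ in place of $V$.

Let $P_i\supset B$ be the minimal parabolic subgroup attached to $\alpha_i$. The projection $\pi_i:G/B\to G/P_i$ is a $\mathbb P^1$-bundle with $\ker d\pi_i=\mathcal L(\alpha_i)$, and $\mathcal L(\lambda)$ has degree $\langle\lambda,\alpha_i\rangle$ on its fibres.

Fix a reduced expression $\underline i=(i_1,\ldots,i_N)$ of $w_0$. We call $i_r$ the \emph{letter} in \emph{position} $r$. For $0\leq r\leq N$, put
\[
Z_r=\{(x_0,\ldots,x_r)\in (G/B)^{r+1}: x_0=B,\ \pi_{i_l}(x_{l-1})=\pi_{i_l}(x_l)\text{ for }1\leq l\leq r\}.
\]
This is the BSDH variety of $(i_1,\ldots,i_r)$. The usual quotient $(P_{i_1}\times\cdots\times P_{i_r})/B^r$ is identified with it by
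\[
[p_1,\ldots,p_r]\mapsto(B,\ p_1B,\ p_1p_2B,\ \ldots,\ p_1\cdots p_rB).
\]
We regard the coordinates $x_l$ as morphisms to $G/B$. The variety $Z_0$ is a point, and the map $Z_r\to Z_{r-1}$ which forgets $x_r$ is the pull back of the $\mathbb P^1$-bundle $\pi_{i_r}$ along $\pi_{i_r}\circ x_{r-1}$. We write $Z=Z_N=Z(w_0,\underline i)$. The morphism $x_N:Z\to G/B$ is birational (see \cite[Section 2.2]{BK}). Finally, put
\[
H^j(Z_r,V)=H^j(Z_r,x_r^*\mathcal L(V)).
\]

\begin{lemma}\label{pull}
Let $f:Y\to X$ be a tower of $\mathbb P^1$-bundles, or the morphism $x_N:Z\to G/B$. For every vector bundle $E$ on $X$ and every $j$, the map $f^*:H^j(X,E)\to H^j(Y,f^*E)$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $f_*\mathcal O_Y=\mathcal O_X$ and $R^qf_*\mathcal O_Y=0$ for $q\geq1$. For $x_N$, this holds because it is a birational morphism of smooth complex projective varieties (see also \cite[Theorem 3.3.4]{BK}). Now apply the projection formula.
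\end{proof}

The next lemma is the theorem of Bott mentioned above (see \cite{Bott} and \cite{Dem77}). We recall its proof.

\begin{lemma}\label{bott}
The action of $G$ gives an isomorphism $\mathfrak g\to H^0(G/B,T_{G/B})$, and $H^j(G/B,T_{G/B})=0$ for $j\geq1$.
\end{lemma}

\begin{proof}
Since $T_{G/B}=(\mathfrak g\otimes\mathcal O)/\mathcal L(\mathfrak b)$, it is enough to show that $\mathcal L(\mathfrak b)$ has no cohomology. The Killing form identifies the nilradical of $\mathfrak b$ with $(\mathfrak g/\mathfrak b)^*$, so there is an exact sequence
\[
0\to\Omega^1_{G/B}\to\mathcal L(\mathfrak b)\to\mathcal O^{\oplus n}\to0.
\]
By the Bruhat decomposition and Hodge theory, $\mathcal O$ has only $H^0$, while $\Omega^1_{G/B}$ has only $H^1$, of dimension $n$. A global section of $\mathcal L(\mathfrak b)$ is an element of $\mathfrak g$ lying in every Borel subalgebra, so it is zero. Thus the connecting map $\mathbb C^n\to H^1(G/B,\Omega^1_{G/B})$ is injective, hence bijective.
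\end{proof}

The last lemma removes one letter from the right of the expression (compare \cite{Dem76}).

\begin{lemma}\label{down}
Let $1\leq r\leq N$ and $\alpha=\alpha_{i_r}$. The following hold for all $j$.
\begin{enumerate}
\item If $\langle\mu,\alpha\rangle=0$ for all weights $\mu$ of $V$, then $H^j(Z_r,V)\simeq H^j(Z_{r-1},V)$.
\item If $\langle\mu,\alpha\rangle=-1$ for all weights $\mu$ of $V$, then $H^j(Z_r,V)=0$.
\item If $\langle\lambda,\alpha\rangle=-2$, then $H^j(Z_r,\lambda)\simeq H^{j-1}(Z_{r-1},\lambda+\alpha)$.
\item If $\langle\lambda,\alpha\rangle=1$, then $H^j(Z_r,\lambda)\simeq H^j(Z_{r-1},U)$ for a two dimensional $B$-module $U$ with weights $\lambda$ and $\lambda-\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=P_{i_r}$ and $V^q=H^q(P/B,\mathcal L(V))$, with $V=\mathbb C_\lambda$ in (3) and (4). The direct images $R^q\pi_{i_r*}\mathcal L(V)=G\times^PV^q$ are all locally free, so they commute with base change. Hence the $q$-th direct image of $x_r^*\mathcal L(V)$ on $Z_{r-1}$ is $x_{r-1}^*\mathcal L(V^q)$. By the Leray spectral sequence, it remains to find $V^0$ and $V^1$.

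In (1), the bundle $\mathcal L(V)$ on $P/B\simeq\mathbb P^1$ is an iterated extension of copies of $\mathcal O$, hence trivial. So $V^0\simeq V$ by evaluation, and $V^1=0$. In (2), it is an iterated extension of copies of $\mathcal O(-1)$, so $V^0=V^1=0$. In (3), it is the canonical bundle $\mathcal L(-\alpha)$ twisted by the character $\lambda+\alpha$ of $P$, so $V^0=0$ and $V^1=\mathbb C_{\lambda+\alpha}$. In (4), it is $\mathcal O(1)$, so $V^1=0$ and $V^0$ has the two weights $\lambda$ and $s_{i_r}(\lambda)=\lambda-\alpha$.
\end{proof}

\section{Cohomology modules of the tangent bundle of $Z(w_0,\underline i)$}

In this section $G$ is of any type, and $\underline i$ is any reduced expression of $w_0$.

\begin{proposition}\label{formula}
For every $j\geq1$, there is an isomorphism of $B$-modules
\[
H^j(Z,T_Z)\simeq\bigoplus_{r=1}^NH^j(Z_{r-1},\alpha_{i_r}).
\]
\end{proposition}

\begin{proof}
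Dropping the condition $x_0=B$ from the definition of $Z$, we obtain the smooth variety
\[
\mathcal Z=G/B\times_{G/P_{i_1}}G/B\times_{G/P_{i_2}}\cdots\times_{G/P_{i_N}}G/B,
\]
on which $G$ acts diagonally. Let $\mathcal E$ be the restriction of its tangent bundle to $Z$. The fibre of $\mathcal E$ at $(x_0,\ldots,x_N)$ consists of the tuples $v=(v_0,\ldots,v_N)$ with $v_r\in T_{x_r}(G/B)$ and
\begin{equation}\label{tan}
d\pi_{i_r}(v_{r-1})=d\pi_{i_r}(v_r)\qquad(1\leq r\leq N).
\end{equation}
The tangent bundle $T_Z$ is the subbundle $\{v_0=0\}$. Put $\mathcal Q=\{v_N=0\}$. All the maps below are $B$-equivariant.

\medskip
\underline{Step 1:} $H^j(Z,T_Z)\simeq H^j(Z,\mathcal E)\simeq H^j(Z,\mathcal Q)$ for $j\geq1$.

Since each $d\pi_i$ is onto, any one component of $v$ can be prescribed. So we have exact sequences
\[
0\to T_Z\to\mathcal E\to x_0^*T_{G/B}\to0,\qquad
0\to\mathcal Q\to\mathcal E\to x_N^*T_{G/B}\to0.
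\]
In both, the last bundle has no higher cohomology, and all its global sections come from $\mathfrak g$. For $x_0^*T_{G/B}=(\mathfrak g/\mathfrak b)\otimes\mathcal O_Z$, this is Lemma \ref{pull} applied to $Z\to Z_0$. For $x_N^*T_{G/B}$, it follows from Lemmas \ref{pull} and \ref{bott}. A section coming from $\mathfrak g$ lifts to $\mathcal E$, because $G$ acts on $\mathcal Z$ and the projections $\mathcal Z\to G/B$ are equivariant. The two long exact sequences now prove Step 1.

\medskip
\underline{Step 2:} $\mathcal Q$ has a filtration with quotients $\mathcal N_r:=x_{r-1}^*\mathcal L(\alpha_{i_r})$, $1\leq r\leq N$.

Put $\mathcal Q_r=\{v_r=v_{r+1}=\cdots=v_N=0\}$, so that $\mathcal Q_0=0$ and $\mathcal Q_N=\mathcal Q$. If $v\in\mathcal Q_r$, then $v_{r-1}\in\ker d\pi_{i_r}$ by \eqref{tan}. Every element of this kernel occurs, since \eqref{tan} can be solved for $v_{r-2},\ldots,v_0$ in turn. Thus $v\mapsto v_{r-1}$ is a surjection $\mathcal Q_r\to\mathcal N_r$, and its kernel is $\mathcal Q_{r-1}$.

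\medskip
\underline{Step 3:} $H^j(Z,\mathcal Q)\simeq\bigoplus_{r=1}^NH^j(Z_{r-1},\alpha_{i_r})$ for all $j$.

Let $D_r=\{x_{r-1}=x_r\}\subset Z$. This is the inverse image of a section of $Z_r\to Z_{r-1}$, so both $Z$ and $D_r$ are towers of $\mathbb P^1$-bundles over $Z_{r-1}$. The bundle $\mathcal N_r$ is pulled back from $Z_{r-1}$. By Lemma \ref{pull}, both maps
\begin{equation}\label{res}
H^j(Z_{r-1},\alpha_{i_r})\longrightarrow H^j(Z,\mathcal N_r)\longrightarrow H^j(D_r,\mathcal N_r|_{D_r})
\end{equation}
are therefore isomorphisms.

At a point of $D_r$, the vectors $v_{r-1}$ and $v_r$ lie in the same tangent space, and their difference is in $\ker d\pi_{i_r}$ by \eqref{tan}. This defines a homomorphism of sheaves on $Z$,
\[
\delta_r:\mathcal Q\to\mathcal N_r|_{D_r},\qquad v\mapsto v_{r-1}-v_r.
\]
On $\mathcal Q_r$ we have $v_r=0$, so there $\delta_r$ is the surjection of Step 2 followed by restriction to $D_r$. Hence the following diagram, whose rows are exact, commutes:
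\[
\begin{CD}
0@>>>\mathcal Q_{r-1}@>>>\mathcal Q_r@>>>\mathcal N_r@>>>0\\
@. @VV{(\delta_l)_{l<r}}V @VV{(\delta_l)_{l\leq r}}V @VV{\mathrm{res}}V @.\\
0@>>>\bigoplus\limits_{l<r}\mathcal N_l|_{D_l}@>>>\bigoplus\limits_{l\leq r}\mathcal N_l|_{D_l}@>>>\mathcal N_r|_{D_r}@>>>0.
\end{CD}
\]
By \eqref{res}, the right vertical map is an isomorphism on cohomology in every degree. By induction on $r$ and the five lemma, so is the middle one. The case $r=N$ proves Step 3, and with Step 1 it proves the proposition.
\end{proof}

\section{Reduced expressions of $w_0$ in type $C_n$}

From here on $G=PSp(2n,\mathbb C)$ with $n\geq3$, and $\alpha_n$ is the long simple root. Let $c$ be the Coxeter element \eqref{cox}, and let $\underline i=(\underline i^1,\ldots,\underline i^n)$ consist of $n$ reduced expressions of $c$.

\begin{lemma}\label{word}
The sequence $\underline i$ is a reduced expression of $w_0$. For $1\leq t<n$, it has the following properties.
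\begin{enumerate}
\item The letters $t$ and $t+1$ alternate: between two occurrences of either there is an occurrence of the other.
\item The first $t+1$ comes before the first $t$ if and only if $t+1\in\{a_1,\ldots,a_k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w_0=-1$ and the Coxeter number is $2n$, we have $c^n=w_0$ (see \cite[Section 3.19]{Hum}). The sequence $\underline i$ has $n^2=N$ letters, so it is reduced.

Any two reduced expressions of $c$ are connected by braid moves (see \cite[Theorem 3.3.1]{BjBr}). No letter is repeated in \eqref{cox}, so only commutations can occur. Hence each of $\underline i^1,\ldots,\underline i^n$ contains $t$ and $t+1$ once each, in the same order as \eqref{cox} does. This gives (1). In \eqref{cox}, $s_{t+1}$ comes before $s_t$ exactly when it begins a bracket. This gives (2).
\end{proof}

\section{Main Theorem}

We keep the notation of Section 4, with $Z=Z(w_0,\underline i)$. As the $a_l$ decrease strictly, only $a_1$ or $a_2$ can equal $n-1$. So the following statement contains the theorem of the introduction.

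\begin{theorem}\label{main}
We have $H^j(Z,T_Z)=0$ for $j\geq2$. Moreover:
\begin{enumerate}
\item If $n-1\notin\{a_1,\ldots,a_k\}$, then $H^1(Z,T_Z)=0$.
\item If $a_1=n-1$, then $H^1(Z,T_Z)$ is one dimensional, of weight $\alpha_{n-1}+\alpha_n$.
\item If $a_2=n-1$, then $H^1(Z,T_Z)$ is two dimensional, with weights $\alpha_{n-1}+\alpha_n$ and $\alpha_{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Cartan integers of adjacent simple roots are all $-1$, except for $\langle\alpha_n,\alpha_{n-1}\rangle=-2$. Put $\beta=\alpha_{n-1}+\alpha_n$. We shall use the following values of $\langle\mu,\alpha_t\rangle$:
\begin{equation}\label{table}
\begin{array}{l|cccc}
 & t\leq n-3 & t=n-2 & t=n-1 & t=n\\ \hline
\mu=\beta & 0 & -1 & 0 & 1\\
\mu=\alpha_{n-1} & 0 & -1 & 2 & -1
\end{array}
\end{equation}
Let $I$ be the set of positions $p$ such that $i_p=n-1$ and the letter $n$ occurs somewhere after $p$. The position of the first $n-1$ belongs to $I$, because it lies in $\underline i^1$ and $n$ occurs in $\underline i^2$.

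\medskip
\underline{Step 1:} $H^j(Z,T_Z)\simeq\bigoplus_{p\in I}H^{j-1}(Z_{p-1},\beta)$ for $j\geq1$.

Consider the summand $H^j(Z_{r-1},\alpha_{i_r})$ in Proposition \ref{formula}. Let $p<r$ be the last position with $\langle\alpha_{i_r},\alpha_{i_p}\rangle\neq0$, and put $p=0$ if there is none. By Lemma \ref{down}(1), the summand is $H^j(Z_p,\alpha_{i_r})$. If $p=0$ it vanishes, since $Z_0$ is a point.

If $p>0$, then $i_p\neq i_r$ by Lemma \ref{word}(1), so $i_p=i_r\pm1$. By Lemma \ref{down}(2), the summand vanishes unless $(i_p,i_r)=(n-1,n)$. In that case it is $H^{j-1}(Z_{p-1},\beta)$, by Lemma \ref{down}(3). Since $n-1$ and $n$ alternate, each $p\in I$ arises in this way from exactly one $r$. This proves Step 1.

\medskip
\underline{Step 2:} We compute $H^*(Z_{p-1},\beta)$ for $p\in I$.

Let $q<p$ be the last position with $i_q\in\{n-2,n-1\}$, and put $q=0$ if there is none. By Lemma \ref{word}(1), the letter $n$ occurs at most once strictly between $q$ and $p$. All the other letters there are at most $n-3$. So \eqref{table} and Lemma \ref{down}(1),(4) give
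\[
H^*(Z_{p-1},\beta)\simeq H^*(Z_q,U).
\]
Here $U=\mathbb C_\beta$ if $n$ does not occur between $q$ and $p$. If it does, $U$ is two dimensional with weights $\beta$ and $\beta-\alpha_n=\alpha_{n-1}$.

If $q>0$, then $i_q=n-2$, because $n-2$ and $n-1$ alternate. By \eqref{table} and Lemma \ref{down}(2), $H^*(Z_q,U)$ then vanishes in all degrees. If $q=0$, then $H^*(Z_q,U)$ is $U$, placed in degree $0$.

\medskip
Finally, $q=0$ means that $p$ is the position of the first $n-1$ and that no $n-2$ comes before it. By Lemma \ref{word}(2), there is no such $p$ if $n-1\notin\{a_1,\ldots,a_k\}$, and then all the higher cohomology of $T_Z$ vanishes. Otherwise there is exactly one such $p\in I$, so $H^1(Z,T_Z)\simeq U$ and $H^j(Z,T_Z)=0$ for $j\geq2$. By Lemma \ref{word}(2) again, $n$ occurs before this $p$ if and only if $a_1=n$. This distinguishes (3) from (2).
\end{proof}

\begin{corollary}
The variety $Z(w_0,\underline i)$ has no nontrivial first order deformation if and only if $n-1\notin\{a_1,\ldots,a_k\}$. In that case it is locally rigid.
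\end{corollary}

\begin{proof}
First order deformations are classified by $H^1(Z,T_Z)$, and a compact complex manifold for which this group vanishes is locally rigid \cite{FN}. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
The same argument gives the theorems of Kannan and Saha for types $B_n$ ($n\geq3$) and $F_4$ (see \cite{KS1}, \cite{KS2}). Let $\underline i$ consist of $h/2$ reduced expressions of $c$, where $h$ is the Coxeter number. Lemma \ref{word} holds with the same proof. Put $m=n-1$ in type $B_n$ and $m=2$ in type $F_4$, so that $\langle\alpha_m,\alpha_{m+1}\rangle=-2$, and put $\beta=\alpha_m+\alpha_{m+1}$.

As in Step 1, $H^j(Z,T_Z)$ for $j\geq 1$ is the sum of the groups $H^{j-1}(Z_{p-1},\beta)$ over the pairs $p<r$ with $(i_p,i_r)=(m+1,m)$ and with none of $m-1$, $m$, $m+1$ in between. Suppose that some position $q<p$ has $\langle\beta,\alpha_{i_q}\rangle\neq0$, and take the last one. Then $i_q\neq m$, since no $m-1$ lies between $q$ and $r$. So $i_q$ is $m-1$ or $m+2$. Hence $\langle\beta,\alpha_{i_q}\rangle=-1$ and the summand vanishes. If there is no such $q$, the pair contributes $\mathbb C_\beta$ to $H^1$.

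By Lemma \ref{word}, a pair of the latter kind exists exactly when $(a_1,a_2)=(m+1,m)$, and it is then unique. In all other cases $T_Z$ has no higher cohomology.
\end{remark}

\end{document}
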